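\documentclass[12pt,reqno]{amsart}
\theoremstyle{plain}
\newtheorem{coll}{Conclusion}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{Completeness of the Darboux Transformation for Variable Separation
Solutions: the Nizhnik-Novikov-Veselov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Darboux transformation is shown to give all the variable separation
solutions of the Nizhnik-Novikov-Veselov equation that contain an arbitrary
function of two variables. A solution admits a first order deformation with
such a function if and only if it is reached from a trivial seed by finitely
many Darboux transformations. The least number of steps is the index of the
first vanishing Laplace invariant. If the function enters explicitly, without
integrals, one step is enough, so the known universal formula is the only
formula of its kind. The constraints of the twice Darboux transformation are
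solved in general by two quadratures, which gives a family with two arbitrary
functions outside the universal formula.

\vskip.2in
\leftline{\bf \emph{PACS.} 02.30.Ik, 02.30.Jr, 05.45.Yv.}
\end{abstract}

\maketitle

Solutions containing arbitrary functions are a characteristic feature of
soliton equations in (2+1) dimensions, and many methods have been used to look
for them. Among these are the bilinear method, the truncated Painlev\'e
expansion, the Darboux transformation (DT) \cite{Matveev} and the multi-linear
variable separation approach \cite{Lou1,Lou4}. For a long list of models the
last method ends in one expression, the universal formula
\begin{equation}\label{U}
U=\frac{2(a_1a_2-a_0a_3)p_xq_y}{(a_0+a_1p+a_2q+a_3pq)^2},
\end{equation}
with constants $a_i$ and arbitrary functions $p(x,t)$, $q(y,t)$. Each of these
methods starts from an ansatz or a seed, and none of them tells what it has
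missed. Is \eqref{U} the only formula of its kind? Is there one method which
gives every solution with such an arbitrary function?

In this letter both questions are answered affirmatively for the
Nizhnik-Novikov-Veselov (NNV) system \cite{NNV}
\begin{gather}
u_t=u_{xxx}+u_{yyy}+3(uv)_x+3(uw)_y,\label{N1}\\
u_x=v_y,\qquad u_y=w_x.\label{N2}
\end{gather}
The closest earlier work is that of Hu, Lou and Liu \cite{HLL}. They recovered
\eqref{U} by the DT and wrote down the constraints of the twice DT, which they
solved only in a case leading back to \eqref{U}. The asymmetric NNV system was
treated along the same lines in \cite{HTLL}. Athorne and Nimmo \cite{AN}
expressed the iterated DT by Pfaffians (see also \cite{GS}), and Ganzha
\cite{Ganzha} proved that the iterated potentials are locally dense. The
Painlev\'e ansatz of \cite{SRL} returns \eqref{U} once more. For related models,
many solutions found by mapping methods have been reduced one by one to the
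multi-linear ones \cite{Dai}, and Habibullin and Khakimova \cite{HK} have built
solutions from terminating Toda chains. These works construct or compare
particular families. Here no ansatz is made. The classical tools used below are
the theorems of Laplace and Moutard \cite{Moutard,Darboux}; a link between
arbitrary functions and Laplace invariants is also known for hyperbolic
equations in two variables \cite{SZ}.

All functions below are analytic, real or complex. The statements are local and
hold on an open set where the denominators do not vanish. ``Nonzero'' means
``not identically zero''.

The Lax pair of \eqref{N1} and \eqref{N2} is
\begin{equation}\label{Lax}
H\Phi\equiv\Phi_{xy}+u\Phi=0,\qquad
\Phi_t=A\Phi\equiv\Phi_{xxx}+\Phi_{yyy}+3v\Phi_x+3w\Phi_y ,
\end{equation}
and on any solution of the NNV system
\begin{equation}\label{triad}
H(\partial_t-A)=(\partial_t-A-3v_x-3w_y)H .
\end{equation}
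For two wave functions, i.e.\ solutions of \eqref{Lax}, the 1-form
\begin{gather}
\omega(\Phi,\Psi)=(\Phi\Psi_x-\Phi_x\Psi)dx-(\Phi\Psi_y-\Phi_y\Psi)dy
+(J^x-J^y)dt,\label{form}\\
J^x=\Phi\Psi_{xxx}-\Phi_{xxx}\Psi+2(\Phi_{xx}\Psi_x-\Phi_x\Psi_{xx})
+3v(\Phi\Psi_x-\Phi_x\Psi),\nonumber
\end{gather}
is closed; $J^y$ is $J^x$ with $x,v$ replaced by $y,w$. The DT (Moutard
transformation) with a nonzero wave function $\theta$ is \cite{Matveev,AN}
\begin{equation}\label{DT}
\begin{gathered}
\tilde u=u+2(\ln\theta)_{xy},\quad \tilde v=v+2(\ln\theta)_{xx},\quad
\tilde w=w+2(\ln\theta)_{yy},\\
\tilde\Phi=\theta^{-1}\int\omega(\theta,\Phi).
\end{gathered}
\end{equation}
It is undone by the DT with $1/\theta$, and every wave function of the new
solution is some $\tilde\Phi$.

The seeds are the solutions $u=0$, $v=v_0(x,t)$, $w=w_0(y,t)$. Their wave
functions are $\Phi_i=p_i(x,t)+q_i(y,t)$, where, after a function of $t$ has
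been moved from $p_i$ to $q_i$,
\begin{equation}\label{pq}
p_{it}=p_{ixxx}+3v_0p_{ix},\qquad q_{it}=q_{iyyy}+3w_0q_{iy}.
\end{equation}
Since $\omega(p_i,q_j)=-d(p_iq_j)$, we have
\begin{equation}\label{Om}
\Omega_{ij}\equiv\int\omega(\Phi_i,\Phi_j)
=\alpha_{ij}(x,t)+\beta_{ij}(y,t)+q_ip_j-p_iq_j,
\end{equation}
with $d\alpha_{ij}=\omega(p_i,p_j)$, $d\beta_{ij}=\omega(q_i,q_j)$ and
$\Omega_{ji}=-\Omega_{ij}$. By \cite{AN}, any chain of $N$ DTs from a seed gives
the variable separation solution
\begin{equation}\label{Pf}
u=2(\ln f)_{xy},\quad v=v_0+2(\ln f)_{xx},\quad w=w_0+2(\ln f)_{yy}.
\end{equation}
Here $f$ is the Pfaffian of $(\Omega_{ij})_{i,j\le N}$, bordered by
$\Phi_1,\dots,\Phi_N$ when $N$ is odd. We shall also need the Laplace invariants
of $H$,
\begin{equation}\label{h}
h_{-1}=h_0=u,\qquad h_{j+1}=2h_j-h_{j-1}+(\ln h_j)_{xy}.
\end{equation}

Let us begin with the once DT. For $f=p+q$ it gives
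\begin{equation}\label{u1}
u=-\frac{2p_xq_y}{(p+q)^2}.
\end{equation}
Replacing $q$ by $(a_0+a_2q)/(a_1+a_3q)$ turns \eqref{u1} into $u=-U$, so one
step already covers the whole of \eqref{U}. By Liouville's theorem, \eqref{u1}
is the general solution of
\begin{equation}\label{Delta}
\Delta\equiv uu_{xy}-u_xu_y+u^3=u^2h_1=0 .
\end{equation}

Now consider any \emph{explicit formula}. By this we mean that $u,v,w$ are
analytic functions of $x,y,t$ and of finitely many derivatives of
$P_1,\dots,P_m$, that they solve \eqref{N1} and \eqref{N2} for every choice of
the $P$'s in their (connected, open) domain, and that $u$ really depends on the
$P$'s. Each $P$ is an arbitrary function of $(x,t)$, or of one given variable
$\xi(x,t)$ with $\xi_x\ne0$. Any functions of $(y,t)$ in the formula are frozen
and counted in the explicit dependence on $y$ and $t$.

We count orders, as Hilbert did for underdetermined ordinary equations
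\cite{Hilbert}. The derivatives $\partial_x^i\partial_t^jP$ (only $j=0$ for a
function of one variable) are independent variables, said to be of order $i$.
Let $\ord g$ be the highest order of a variable on which $g$ depends, and $-1$
if there is none. Then $\partial_y$ does not raise the order and $\partial_t$
raises it by at most one. For $n\ge0$,
\begin{equation}\label{rule}
\ord g_x\le n\ \Longrightarrow\ \ord g\le n-1,
\end{equation}
and in this case $g_x$ is affine in the variables of order $n$.

Let $n=\ord u\ge0$. From $w_x=u_y$ we get $\ord w\le n-1$. With
$\Theta=u_{xx}+3uv$, Eq.~\eqref{N1} and $v_y=u_x$ give the two identities
\begin{equation}\label{key}
\Theta_x=u_t-u_{yyy}-3(uw)_y,\qquad \Delta_x=u\Theta_y-u_y\Theta .
\end{equation}
By \eqref{rule}, the first gives $\ord\Theta\le n$, and the second then gives
$\ord\Delta\le n-1$. Put $s=u_y/u$, so that
\begin{equation}\label{fact}
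\Delta=u^2(s_x+u).
\end{equation}
Here $s\ne0$, for otherwise $\Delta=u^3$ would have order $n$. Since
$s_x=\Delta/u^2-u$ has order at most $n$, we have $\ord s\le n-1$. Therefore
both $s_x$ and $u=w_x/s$ are affine in the variables of order $n$, and $u$ is
not constant in them. If $s_x+u$ were nonzero, the right side of \eqref{fact}
would have degree at least two in these variables, while the left side does not
contain them. Hence $\Delta=0$, and we have proved the following.

\begin{coll}\label{C1}
In every explicit formula with an arbitrary function of $(x,t)$, or by symmetry
of $(y,t)$, the field $u$ is given by the universal formula \eqref{u1} for
suitable $p(x,t)$ and $q(y,t)$.
\end{coll}

To leave the universal formula we go to the twice DT, $f=\Omega_{12}$. The
difficulty noted in \cite{HLL} is that $p_1$ and $p_2$ must satisfy \eqref{pq}
with the same $v_0$, and likewise $q_1$ and $q_2$. If the Wronskian
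$p_{1x}p_{2xx}-p_{1xx}p_{2x}$ vanishes, then at each $t$ the functions $p_1$,
$p_2$, $\alpha_{12}$ are affine in a single function $P(x,t)$. Thus
$f=g_1(y,t)P+g_2(y,t)$ and $\Delta=0$. The same is true for $q_1,q_2$; the
choice $q_1=p_2=0$ of \cite{HLL} belongs to this case.

Suppose that both Wronskians are nonzero. Take $p=p_1$ as a coordinate in place
of $x$, and write $p_2=R_p(p,t)$. The equation for $p_1$ defines $v_0$. In the
equation for $p_2$ the terms proportional to $R_{pp}$ then cancel, and there
remains
\begin{equation*}
R_{pt}=R_{pppp}p_x^3+3R_{ppp}p_xp_{xx}=\partial_p\big(R_{ppp}\,p_x^3\big).
\end{equation*}
After a function of $t$ is added to $R$, this reads $R_t=R_{ppp}p_x^3$, and both
sides are equal to the Wronskian. In the same way $q=q_1$, $q_2=T_q(q,t)$ and
$T_t=T_{qqq}q_y^3$. So the constraints are equivalent to
\begin{gather}
x=\int^p\Big(\frac{R_{ppp}}{R_t}\Big)^{1/3}dp+x_0(t),\qquad
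y=\int^q\Big(\frac{T_{qqq}}{T_t}\Big)^{1/3}dq+y_0(t),\label{quad}\\
v_0=\frac{p_t-p_{xxx}}{3p_x},\qquad w_0=\frac{q_t-q_{yyy}}{3q_y}.\label{vw0}
\end{gather}
No further integration is needed, because \eqref{form} and \eqref{pq} give
\begin{equation*}
\omega(p_1,p_2)=p\,dR_p-R_p\,dp-2R_t\,dt=d(pR_p-2R),
\end{equation*}
and similarly $\omega(q_1,q_2)=-d(qT_q-2T)$. Absorbing a constant in $R$, we
obtain from \eqref{Om}
\begin{equation}\label{f2}
f=(p+q)(R_p-T_q)-2(R-T).
\end{equation}
At a fixed time \eqref{f2} is classical \cite{Darboux}; it is \eqref{quad} that
solves the time evolution.

To compute $\Delta$, put $\sigma=p+q$ and $G=ff_{pq}-f_pf_q$, so that
$u=2p_xq_yG/f^2$. From $f_{pp}=\sigma R_{ppp}$ and $f_{qq}=-\sigma T_{qqq}$ one
finds
\begin{equation*}
G_p=R_{ppp}(f-\sigma f_q),\quad G_q=-T_{qqq}(f-\sigma f_p),\quad
G_{pq}=\sigma^2R_{ppp}T_{qqq}.
\end{equation*}
As $f_p+f_q=\sigma f_{pq}$, it follows that $GG_{pq}-G_pG_q=R_{ppp}T_{qqq}f^2$.
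Finally $h_1=(\ln G)_{xy}$, whence $\Delta=4R_tT_t/f^2$.

\begin{coll}\label{C2}
For arbitrary $R(p,t)$ and $T(q,t)$ with $R_tR_{ppp}\ne0$ and
$T_tT_{qqq}\ne0$, Eqs.~\eqref{Pf} and \eqref{quad}--\eqref{f2} define a solution
of the NNV system with $\Delta=4R_tT_t/f^2\ne0$. Every solution of the twice DT
which is not covered by the universal formula has this form.
\end{coll}

By Conclusion~\ref{C1}, no change of the arbitrary functions can make this
family explicit. The family contains regular localized excitations. For
instance, take $0<p,q<1$, $\mu=\frac17\tanh t$ and
\begin{equation*}
R=\tfrac16p^3+\mu p^3(1-p)^3-C,\qquad T=\tfrac16q^3+\mu q^3(1-q)^3 .
\end{equation*}
Then $R_{ppp}=1-6\mu L_3(2p-1)>\frac17$, where $L_3$ is the Legendre polynomial,
and $p_x=p(1-p)(\mu_t/R_{ppp})^{1/3}$. So $p$ maps the whole $x$ axis onto
$(0,1)$, and the same holds for $q$. For a large constant $C$ we have $f>1$.
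The solution is then smooth for all $x,y,t$, and at each time $u$ decays
exponentially in all directions.

We come to the second question. The linearized NNV system is
\begin{gather}
\delta u_t=\delta u_{xxx}+\delta u_{yyy}+3(v\,\delta u+u\,\delta v)_x
+3(w\,\delta u+u\,\delta w)_y,\label{L1}\\
\delta u_x=\delta v_y,\qquad \delta u_y=\delta w_x.\label{L2}
\end{gather}
We shall show that the following properties of a solution $(u,v,w)$ are
equivalent.
\begin{itemize}
\item[(a)] It is obtained from a seed by finitely many DTs.
\item[(b)] There are functions $\xi,\eta$ of $x,y,t$ with $d\xi\wedge d\eta\ne0$,
and three linear differential operators in $\partial_\xi,\partial_\eta$, not all
zero, which send every function $\epsilon(\xi,\eta)$ to a solution
$(\delta u,\delta v,\delta w)$ of \eqref{L1} and \eqref{L2}. Their coefficients
may depend on $x,y,t$.
\item[(c)] $h_n=0$ for some $n\ge0$.
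\end{itemize}
Laplace's criterion \cite{Darboux} says that (c) holds if and only if there is a
nonzero differential operator $M=\sum m_j(x,y,t)\partial_x^j$ with $H(MX)=0$ for
all $X(x,t)$, that is,
\begin{equation}\label{M}
\partial_x\circ M_y+uM=0,
\end{equation}
where $M_y$ is the derivative of the coefficients. The least order of $M$ is the
first $n$ with $h_n=0$.

Assume (b). We first determine $\xi$ and $\eta$. Let $a,b,c$ be the parts of the
three symbols that have the highest degree occurring in any of them. They are
polynomials in two variables $z_1,z_2$, not all zero. With
$k=z_1\xi_x+z_2\eta_x$ and $l=z_1\xi_y+z_2\eta_y$, the leading terms of
\eqref{L1} and \eqref{L2} are
\begin{equation*}
(k^3+l^3)a=0,\qquad ka=lb,\qquad la=kc .
\end{equation*}
If $k$ and $l$ are both nonzero, then $a\ne0$, so $k=-\rho l$ with $\rho^3=1$.
We may then take $\xi=y-\rho x$, $\eta=t$. Now $\partial_x$ and $\partial_y$
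preserve the degree of an operator in $\partial_\eta$, while $\partial_t$ raises
it by one. By \eqref{L2} the three operators have the same degree, and this
contradicts \eqref{L1}. Hence $l=0$ or $k=0$, i.e.\ $\epsilon$ is an arbitrary
function of $(x,t)$ or of $(y,t)$. Since \eqref{h} is symmetric in $x$ and $y$,
it is enough to treat the first case.

We choose the special function
\begin{equation}\label{eps}
\epsilon=\exp\big(kx+(k^3-3\lambda k^2)t\big),
\end{equation}
where $k$ and $\lambda$ are now constants. Then
$(\delta u,\delta v,\delta w)=\epsilon\,(\hat u,\hat v,\hat w)$ with polynomials
$\hat u,\hat v,\hat w$ in $k$ and $\lambda$. They are not all zero, because $k$
and $k^3-3\lambda k^2$ are algebraically independent. They satisfy
\begin{gather}
(k+\partial_x)\hat u=\hat v_y,\qquad \hat u_y=(k+\partial_x)\hat w,\label{H1}\\
\begin{split}
\hat u_t-3\lambda k^2\hat u={}&3k^2\hat u_x+3k\hat u_{xx}+\hat u_{xxx}
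+\hat u_{yyy}\\
&+3(k+\partial_x)(v\hat u+u\hat v)+3(w\hat u+u\hat w)_y .
\end{split}\label{H2}
\end{gather}
By \eqref{H1}, $\hat v\ne0$. If $\hat v=b\,k^m+\cdots$ with $b\ne0$, then
$\hat u=b_yk^{m-1}+\cdots$, and $\hat w$ has degree at most $m-2$ in $k$. The
coefficient of $k^{m+1}$ in \eqref{H2} is therefore
\begin{equation}\label{b}
b_{xy}+\lambda b_y+ub=0 .
\end{equation}
The point is that $b=\sum b_j(x,y,t)\lambda^j$ is a \emph{polynomial} in
$\lambda$. Thus \eqref{b} is Eq.~\eqref{M} for $M=\sum b_j\partial_x^j$, and (b)
implies (c).

Next assume (c). At a fixed time, the reduction to $u=0$ is Moutard's theorem
\cite{Moutard,Darboux}, and the skew-adjoint operator $S$ below comes from that
theory. What has to be shown is that each step can be made with a solution of
both equations \eqref{Lax}.

Let $M$ solve \eqref{M} and have the least order $n$. The leading coefficient of
any solution of \eqref{M} is independent of $y$, and solutions may be multiplied
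on the right by $y$-independent operators. So we may take $M$ monic, and by
division every solution of \eqref{M} is $MC$ with $C_y=0$. By \eqref{triad},
$(\partial_t-A)MX-MX_t$ is annihilated by $H$ for every $X(x,t)$. It is
therefore $-MBX$ for a differential operator $B$ in $x$ with $B_y=0$. Thus $MX$
is a wave function whenever $X_t=BX$. We treat $X$ and $X'$ as indeterminates
obeying this equation.

Let $\theta$ be a nonzero wave function and let $*$ denote the formal adjoint.
Modulo total $x$-derivatives, the coefficients of $dx$ in $\omega(\theta,MX)$
and $\omega(MX,MX')$ are $-2rX$ and $2X\,SX'$, where
\begin{equation*}
r=M^*\theta_x,\qquad S=M^*\circ\partial_x\circ M .
\end{equation*}
Since the forms are closed, the $y$- and $t$-derivatives of these coefficients
are total $x$-derivatives. This gives
\begin{equation}\label{S}
r_y=0,\qquad S_y=0,\qquad S_t+SB+B^*S=0 .
\end{equation}
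If $r=0$, the coefficient of $dx$ in $\omega(\theta,MX)$ is $(QX)_x$ for an
operator $Q$ of order $n$. Then
\begin{equation}\label{Q}
\omega(\theta,MX)=d(QX),
\end{equation}
because the other two coefficients of the difference are linear differential
expressions in $X$ with zero $x$-derivative. By \eqref{DT}, $\theta^{-1}Q$ solves
\eqref{M} for $\tilde u$. If $r\ne0$, the $x$ and $y$ parts of this argument
apply to $M\circ r^{-1}\partial_x$, whose adjoint annihilates $\theta_x$. So a
DT raises the least order by at most one. A seed has order $0$, and hence at
least $n$ steps are needed.

If $n=0$, then $u=0$ and the solution is a seed. Let $n\ge1$. The operator $S$
has order $2n+1$ and leading coefficient $\pm1$, and \eqref{S} says that
$S(\partial_t-B)=(\partial_t+B^*)S$. Thus $\partial_t-B$ preserves the kernel of
$S$, on which $X_t=BX$ becomes a linear system of ordinary equations in $t$. So
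there is a solution $X_0(x,t)$ of $SX_0=0$, $X_{0t}=BX_0$ with any prescribed
values of $X_0,\dots,\partial_x^{2n}X_0$ at a point. We prescribe
\begin{equation}\label{X0}
X_0=\partial_xX_0=\dots=\partial_x^nX_0=0,\qquad \partial_x^{n+1}X_0=1,
\end{equation}
and take $\theta=MX_0$. This is a wave function with $\theta_x=1$ at that point,
and $r=SX_0=0$. By \eqref{Q}, $d(QX_0)=\omega(\theta,\theta)=0$. The constant
$QX_0$ is zero by \eqref{X0}, since $Q$ has order $n$. Therefore
\begin{equation*}
\theta^{-1}Q=\tilde M\circ(\partial_x-X_{0x}/X_0).
\end{equation*}
The right factor is independent of $y$, so $\tilde M$, of order $n-1$, solves
\eqref{M} for $\tilde u$. Repeating this we reach a seed in at most $n$ steps,
and inverting the steps we get (a).

Finally assume (a), so that \eqref{Pf} holds. Keep $w_0,q_i,\beta_{ij}$ fixed and
look for variations $\delta v_0$, $\delta p_i$, $\delta\alpha_{ij}$ $(i<j)$ which
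are operators in $\partial_x,\partial_t$ applied to $\epsilon(x,t)$ and satisfy
\begin{equation}\label{var}
(\partial_t-\partial_x^3-3v_0\partial_x)\delta p_i=3p_{ix}\delta v_0,\qquad
\partial_x\delta\alpha_{ij}=\delta(p_ip_{jx}-p_{ix}p_j).
\end{equation}
Differential operators with coefficients in a differential field have no zero
divisors and have a skew field of fractions \cite{Ore}. The homogeneous system
\eqref{var} has one more unknown than equations. So it has a nonzero solution in
the skew field, and multiplication on the right by a common denominator gives
one in operators. The linearized equation for $\alpha_{ij,t}$ holds after
$\partial_x$ is applied to it, because $\omega$ is closed; hence it holds. The
covariance \eqref{DT} is an algebraic identity and can be linearized, so the
variation of \eqref{Pf} solves \eqref{L1} and \eqref{L2}. By \eqref{var},
$\delta v_0\ne0$, and $\delta p_i$ and $\delta\alpha_{ij}$ have lower degree in
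$\partial_t$ than $\delta v_0$. Thus $\delta v=\delta v_0+2(\delta f/f)_{xx}$ is
nonzero, which is (b). This proves our main result.

\begin{coll}\label{C3}
The properties {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent. The two variables
in {\rm(b)} are necessarily equivalent to $(x,t)$ or to $(y,t)$. The least number
of DTs in {\rm(a)} is the first $n$ with $h_n=0$.
\end{coll}

If a formula, explicit or implicit, contains an arbitrary function of two
variables through finitely many derivatives, its variation with respect to that
function gives (b) wherever this variation is nonzero. So it produces only the
Pfaffians \eqref{Pf}. It also follows that Conclusion~\ref{C1} holds for an
arbitrary function of \emph{any} two given variables, and that there the whole
triple $(u,v,w)$, not only $u$, is a once DT of a seed. The solutions of
Conclusion~\ref{C2} are exactly those which need two steps.

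A separation procedure usually ends with several functions tied together by
constraints such as \eqref{pq}, and the arbitrary function need not be visible.
This case can be settled without knowing the constraints. Suppose that $u,v,w$
are rational in finitely many functions $p_i(x,t)$, with coefficients in the
field $L$ of meromorphic functions of $(y,t)$. Suppose also that $u$ obeys no
algebraic differential equation in $x$ and $t$ alone; that is, the derivatives
$\partial_x^i\partial_t^ju$ are algebraically independent over $L$. This is the
intrinsic way of saying that $u$ contains a generic function of $(x,t)$.

We linearize by means of K\"ahler differentials \cite{Johnson}. Let $K_0$ be the
field of meromorphic functions of $t$, let $K$ be generated over $K_0$ by all
derivatives of the $p_i$, and let $F=KL$. Elements of $K$ which are linearly
independent over $K_0$ have a nonzero Wronskian in $x$, and so stay independent
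over $L$. Therefore the differentials of $F$ over $L$ form the space
$F\otimes_K\Lambda$, where $\Lambda$ is the space of differentials of $K$ over
$K_0$. The operators $\partial_x,\partial_y,\partial_t$ act on this space and
commute with $d$, with $\partial_y$ acting on the factor $F$ only. So
$(du,dv,dw)$ solves \eqref{L1} and \eqref{L2}. Moreover $\Lambda$ is a module
over $D=K[\partial_x,\partial_t]$, generated by the $dp_i$.

Write $du=\sum g_\nu\otimes\varphi_\nu$, with $g_\nu\in F$ linearly independent
over $K$ and $\varphi_\nu\in\Lambda$. By hypothesis the elements
$\partial_x^i\partial_t^jdu$ with $i+j\le m$ span a space of dimension
$(m+1)(m+2)/2$. If every $\varphi_\nu$ were annihilated by a nonzero operator of
$D$, this dimension would be $O(m)$. So some $\varphi_\nu$ is not, and there is
a $D$-linear map $\pi:\Lambda\to D$ with $\pi(\varphi_\nu)\ne0$. (Take a linear
functional over the skew field of fractions and clear, on the right, the
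denominators of the images of the $dp_i$.) The map $1\otimes\pi$ commutes with
$\partial_x,\partial_y,\partial_t$. It turns $(du,dv,dw)$ into three operators
solving \eqref{L1} and \eqref{L2}, of which the first,
$\sum g_\nu\pi(\varphi_\nu)$, is nonzero. This is (b).

\begin{coll}\label{C4}
Let $u,v,w$ be a solution which is rational in finitely many functions of
$(x,t)$ and of $(y,t)$. Then either it is obtained from a seed by finitely many
DTs, or $u$ satisfies an algebraic differential equation in $(x,t)$ with
coefficients depending on $(y,t)$, and also one in $(y,t)$ with coefficients
depending on $(x,t)$.
\end{coll}

The second alternative cannot be dropped. Any function $u=-v=-w$ of $x-y$ solves
the NNV system; these are the d'Alembert waves of Jia and Lou \cite{JL}. For the
rational wave $u=\gamma/(x-y)^2$, Eq.~\eqref{h} gives
\begin{equation*}
h_j=\frac{\gamma-j(j+1)}{(x-y)^2}.
\end{equation*}
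If $\gamma=N(N+1)$ with an integer $N\ge0$, this wave needs exactly $N$ DTs, so
every $N$ occurs in Conclusion~\ref{C3}. For all other $\gamma$ no chain of DTs
from a seed produces it. The same waves show that an arbitrary function of only
one variable is not enough in (b).

In summary, the DT is complete for the variable separation solutions of the NNV
equation that carry an arbitrary function of two variables: all of them are the
Pfaffians \eqref{Pf}, and the Laplace invariants give the number of steps. The
once DT yields the universal formula, which is the only explicit one. The twice
DT is solved in general by \eqref{quad}--\eqref{f2} and gives localized
excitations beyond that formula. The results are local, and the solutions under
the second alternative of Conclusion~\ref{C4} are not classified here.

\end{document}
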